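# No Constant Number of Priorities Is Optimal: Limits and Utilization Bounds for $k$-Priority Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study $k$-priority scheduling of implicit-deadline tasks on one processor. Each job passes through at most $k$ fixed priority levels, at fixed offsets from its release. Burns and Wellings conjectured in 1993 that $k=2$ is optimal for synchronous periodic tasks. Ekberg refuted this in 2019, leaving open whether some larger constant suffices. We prove that none does: for every $k$, there is a synchronous periodic task system with utilization below $100\%$ that no $k$-priority configuration schedules. This holds even if priorities may both rise and fall at arbitrary real offsets. We also give two positive results, which hold for sporadic tasks. Two priorities achieve the utilization bound $3/4$, which exceeds the Liu and Layland bound $\ln 2$. With $k$ priorities, the bound is $1-O(\sqrt{(\log k)/k})$ for any number of tasks.

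## 1 Introduction

Fixed-priority scheduling is simple to implement, but on one processor it guarantees deadlines only up to a utilization of $\ln 2\approx0.693$. Earliest-deadline-first (EDF) scheduling guarantees them up to $100\%$ [15]. Dual priority scheduling [5] lies between the two: a job changes its priority once, at a fixed offset from its release.

Burns and Wellings conjectured that this single change recovers the full utilization of EDF [5, 4]. Ekberg [10] disproved the conjecture by a computer-verified counterexample. Two questions remained:

1. Is the scheme optimal with $k$ priorities per task, for some constant $k$?
2. Where in $[\ln 2,1)$ is the utilization bound of dual priority scheduling?

We settle the first question and raise the lower end of the range in the second.

**Related Work.** Davis and Wellings [9] promote a job one worst-case response time before its deadline, so that other work can run in a middle priority band. Our dual priority configuration uses this device. Fautrel et al. [11] compute promotion points by repeated simulation. Gu et al. [12] give a pseudo-polynomial-time sufficient test and heuristics for the promotion points. To the best of our knowledge, no utilization bound above $\ln2$ was known for an arbitrary number of tasks. Pathan [16] reproduces EDF by priority promotions, but the number of promotions grows with the number of tasks.

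Several of our tools are known. Lemma 7 is a form of the $k$-point test of Chen, Huang, and Liu [6]. The same authors [7] express workloads through last release times and bound the resulting quadratic form by ordering the tasks by period, an instance of Smith's ratio rule [17]. We use this technique in Lemmas 4 and 6 and in Theorem 2. The notion of lag comes from proportionate fairness [2], and the Chinese remainder theorem is a standard way to control task phasings [3]. Lemma 2 uses a sparse set that contains a translate of every $k$-point pattern, as studied by Alon et al. [1]. Lemma 5 is an $L^1$-contraction argument in the spirit of [8].

**Contributions.** Let $U^*_k$ denote the utilization bound of $k$-priority scheduling.

- We prove that $U_k^*<1$ for every $k$ (Theorem 1). This was previously known only for $k\le2$. The proof uses no computer search.
- We prove that $U_2^*\ge3/4$, with a configuration computable in $O(n\log n)$ time for $n$ tasks (Theorem 2).
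- We prove that $U^*_k\ge1-O(\sqrt{(\log k)/k})$ (Theorem 3). Hence $U_k^*$ tends to $1$ but never reaches it.

## 2 Task and Scheduling Models

A task $\tau_i$ has execution time $C_i$, period $T_i$, and utilization $U_i=C_i/T_i$. The deadline of each job is $T_i$ after its release. A *synchronous periodic* task releases a job of size $C_i$ at each of the times $0,T_i,2T_i,\ldots$. A *sporadic* task releases jobs of size at most $C_i$, at least $T_i$ apart. A job is *pending* if it is released and unfinished.

**Definition 1.** A *$k$-priority configuration* partitions $(0,T_i]$, for each task $\tau_i$, into at most $k$ intervals called *phases*. It assigns a priority to each phase, and different tasks never share a priority. A job whose time to deadline is $d$ has the priority of the phase that contains $d$. The processor preemptively executes the pending job of highest priority.

A task system is *$k$-priority schedulable* if all deadlines are met under some $k$-priority configuration. The bound $U_k^*$ is the supremum of all $u$ such that every synchronous periodic system with total utilization at most $u$ is $k$-priority schedulable.

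## 3 Analysis Flow

The counterexample consists of one heavy task, the *filler*, and $k$ groups of light tasks, the *gadgets*. The gadgets live at widely separated time scales. We assume that some configuration meets all deadlines and proceed in four steps.

1. The filler has too few phases to change its priority at every scale. Some gadget therefore sees it at one constant priority $\lambda$ (Section 4.2).
2. Very short phases of this gadget can all be made to overlap, so they contribute almost no execution (Section 4.3).
3. The gadget tasks must rise above $\lambda$ early enough to meet their own deadlines, and late enough for the filler to meet its deadline. This almost determines when they rise (Section 4.4).
4. Two phasings of the gadget then require opposite priority orders (Section 4.5).

Section 5 presents the positive results and can be read independently.

## 4 Non-Optimality of $k$-Priority Scheduling

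### 4.1 The Task System

Fix $k\ge1$ and let $\gamma=6^{-20k}$.

**Definition 2 (Gadget).** A gadget has two parameters: an even integer $T\ge24$, and a number $\varepsilon\le1/(3T)$ whose reciprocal is an integer. Let $q_1,\ldots,q_k\ge4k/\varepsilon$ be distinct primes with product $Q$. Put
$$H_0=\varepsilon\gamma,\qquad H_{j+1}=\varepsilon H_j/Q,\qquad c=H_{k/\varepsilon},\qquad \eta=c^2,\qquad \Lambda=T^2 .$$
The gadget has three classes of tasks:

| Class $X$ | Nominal period $T_X$ | Weight $W_X$ |
|---|---|---|
| $Z$ | $T+2$ | $1$ |
| $A$ | $T$ | $\gamma$ |
| $B$ | $T^2/4$ | $T-\gamma$ |

Class $X$ consists of $W_X/c$ tasks, each with execution time $c$ and a period in $[T_X,T_X+\eta]$.

The *weight* of a set of gadget tasks is the sum of their execution times. A gadget has weight $T+1$ and utilization at most $6/T$.

In this section, $O(\cdot)$ hides constants that depend only on $k$ and $T$. Likewise, $o(1)$ denotes a quantity that tends to $0$ with $\varepsilon$, at a rate depending only on $k$ and $T$. Neither depends on the configuration or on the other gadgets. The argument gives a contradiction whenever $\varepsilon$ is below a threshold $\varepsilon_0(k,T)$.

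We construct gadgets $r=1,\ldots,k$ in this order.

1. Choose an even $T^{(r)}\ge24k$ with $6/T^{(r)}\le\eta_s/(2k\Lambda_s)$ for all $s<r$. Then choose $\varepsilon_r<\varepsilon_0(k,T^{(r)})$.
2. Choose a large integer $S_r$ such that $S_r\eta_r\ge2$ is an integer. We require that $S_r\eta_r$ exceeds $3\Lambda_sS_s$ for all $s<r$, and exceeds four times the sum of the execution times of all earlier tasks.
3. Give each task of class $X$ a new prime period in $[S_rT_X,\,S_r(T_X+\eta_r)]$. For large $S_r$, the prime number theorem provides enough primes.
4. Give each task the execution time $\rho_rS_rc_r$, where $1-\rho_r$ is the total utilization of the earlier gadgets.

The gadgets have total utilization at most $1/4$, so $\rho_r\ge3/4$.

Finally, add the filler $\tau_g$, with a prime period larger than $3\Lambda_kS_k$. Let $\Pi$ be the product of all periods, and choose $C_g$ so that the total utilization is $1-1/\Pi$. Then $U_g\ge1/2$.

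**For the rest of Section 4, suppose that some $k$-priority configuration meets all deadlines of this system.** We call its schedule the *actual schedule*.

### 4.2 Isolating One Gadget

The $k$ intervals $[\eta_rS_r,3\Lambda_rS_r]$ are disjoint, and the filler has at most $k-1$ phase changes. Hence one of these intervals lies within a single phase of the filler. Let $\lambda$ be the priority of that phase.

We fix this gadget and drop the index $r$. The tasks of earlier gadgets are *fast*, and those of later gadgets are *slow*. From now on, time is measured in units of $S$ and work in units of $\rho S$. In these units, the gadget has the parameters of Definition 2.

Let $\mathrm{lag}_i(t)=U_iy-e$, where $y$ is the age of the current job of $\tau_i$ at time $t$ and $e$ is the work that this job has received. Then $|\mathrm{lag}_i|\le C_i$. In the original units, the sum of all lags equals the idle time in $[0,t]$ minus $t/\Pi$, which lies in $[-1,1]$. The construction therefore gives the following facts in the new units.

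- **(F1)** The sum of all lags lies in $[-\eta,\eta]$.
- **(F2)** The lags of the fast tasks sum to at most $\eta/2$ in absolute value. Hence, in any interval of length $\ell$, the other tasks together receive between $\ell-\eta$ and $\ell+\eta$ units of work.
- **(F3)** The slow tasks satisfy $\Lambda\sum U_i\le\eta$.

**Lemma 1.** *Prescribe for each gadget task one absolute deadline that is a multiple of $c$. For each of the following two statements, the time origin can be moved so that the prescribed deadlines occur and the statement holds.*

*(a) The filler is pending with priority $\lambda$ throughout $[-\Lambda,\Lambda]$.*

*(b) The filler has priority $\lambda$ throughout $[-\Lambda,0]$, and*
$$\sum_{\tau_i\text{ in the gadget}}\mathrm{lag}_i(0)\ge v-5\eta, \tag{1}$$
*where $v$ is the work that the slow tasks receive in $[-\Lambda,0]$.*

**Proof.** In the original units, the periods are distinct primes and all prescribed times are integers. By the Chinese remainder theorem, we can choose an arbitrarily late origin at which the prescribed deadlines occur and every slow task releases a job at $-\Lambda$. We also place a deadline of the filler at $2\Lambda$ for (a), and at $\eta$ for (b). This gives the filler priority $\lambda$ in the stated intervals.

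For (a), let $d\ge\Lambda$ be the filler's time to deadline. By (F1)–(F3), its remaining work is
$$U_gd+\mathrm{lag}_g\ge\Lambda/2-(T+1)-4\eta>0 .$$

For (b), the filler's lag at time $0$ is at most its remaining work. This is at most $\eta/\rho\le2\eta$, because the filler meets its deadline. The fast lags sum to at most $\eta$, and the slow lags sum to at most $\eta-v$. Now (F1) gives (1). ∎

### 4.3 Removing Short Phases

The $k/\varepsilon$ intervals $(H_{j+1},H_j)$ with $0\le j<k/\varepsilon$ are disjoint, and each task has at most $k$ phase lengths. Hence, for some $j$, the gadget tasks that have a phase length in $(H_{j+1},H_j)$ weigh at most $\varepsilon(T+1)$. We call the other gadget tasks *regular*, and put
$$H=H_j,\qquad h=H_{j+1},\qquad p=Qh=\varepsilon H .$$
Each of $c,h,p,H,\gamma,1$ is an integer multiple of the preceding number. A phase is *short* if its length is at most $h$, and *long* if its length is at least $H$.

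**Lemma 2.** *There are a set $K\subset\mathbb R$ and, for each gadget task $\tau_i$, a multiple $\xi_i\in[0,p)$ of $h$, with the following properties.*

1. *The set $K$ is a $p$-periodic union of intervals whose endpoints are multiples of $h$, and its density is at most $\varepsilon$.*
2. *Suppose that $\tau_i$ has a deadline at $t_i+\xi_i$, where $t_i\in[-\Lambda,\Lambda]$ is a multiple of $p$. Then every instant of $[-\Lambda,\Lambda]$ at which $\tau_i$ is in a short phase belongs to $K$.*

**Proof.** Let
$$K=\bigcup_{l=1}^k\ \bigcup_{m\in\mathbb Z}\,[(mq_l-1)h,\ (mq_l+3)h].$$
This set has period $Qh=p$ and density at most $\sum_l4/q_l\le\varepsilon$.

Let the $l$-th short phase of $\tau_i$ begin when the time to deadline is $a_l$. Choose an integer $n\in[0,Q)$ with $n\equiv\lceil a_l/h\rceil\pmod{q_l}$ for all these $l$, and set $\xi_i=nh$. For the job with deadline $t_i+\xi_i$, the $l$-th short phase then lies in $[mq_lh,(mq_l+2)h]$ for some $m$.

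Any other relevant job is at most $3T$ periods away, and the nominal periods are multiples of $p$. Modulo $p$, its phases are therefore displaced by at most $3T\eta\le h$. ∎

We call $t_i$ the *anchor* of $\tau_i$, and the job with deadline $t_i+\xi_i$ its *main job*. Lemma 1 applies to every choice of anchors.

**Definition 3.** For a gadget task $\tau_i$, let $D_i$ be the time to deadline at the start of its earliest long phase with priority above $\lambda$. Let $D_i=0$ if there is no such phase. A job of $\tau_i$ is *activated* $D_i$ time units before its deadline, and it is *active* from then until its deadline.

Lemma 2 yields one more fact.

- **(F4)** For any anchors, if a job of a regular task has priority above $\lambda$ at a time in $[-\Lambda,\Lambda]\setminus K$, then it is active at that time.

### 4.4 The Activation Times Are Forced

We first exclude very early activations.

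**Lemma 3.** *The gadget tasks with $D_i\ge T_i/2$ weigh less than $H$.*

**Proof.** Otherwise, choose a set $\mathcal E$ of such tasks with weight exactly $H$. Anchor them so that their main jobs are activated in $[-H,-H+p)$. Anchor every other gadget task so that it has a deadline in $[-H,-H+p)$. Apply Lemma 1(b).

At time $0$, the current job of $\tau_i$ has age $y_i\le H+T_i/2$ if $\tau_i\in\mathcal E$, and $y_i\le H$ otherwise. Hence
$$\sum U_iy_i\le6H/T+H/2\le3H/4 .$$

If all main jobs of $\mathcal E$ finish by time $0$, they have received $H$ units of work. Otherwise, one of them is pending above $\lambda$ throughout $[-H+p,0)$, so the filler does not run there. By (F2), in both cases the current gadget jobs have received at least $H-p-\eta-v$ units of work.

The gadget lags thus sum to at most $v-H/4+\varepsilon H+\eta<v-5\eta$. This contradicts (1). ∎

A gadget task is *good* if it is regular and $D_i<T_i/2$. The other gadget tasks are *bad*, and they weigh $O(\varepsilon)$.

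Let $F_X(L)$ be the weight of the tasks in class $X$ with $D_i\le L$. We compare these functions with the profile
$$G_Z(L)=\min\{L^+,1\},\quad G_A(L)=\min\{(L-1)^+,\gamma\},\quad G_B(L)=\min\{(L-1-\gamma)^+,T-\gamma\},$$
where $x^+=\max\{x,0\}$. In this profile, the values $D_i$ of $Z$, $A$, and $B$ are spread evenly over the *ranges* $[0,1]$, $(1,1+\gamma]$, and $(1+\gamma,T+1]$, respectively. Put $\Delta_X=G_X-F_X$.

The next lemma expresses the constraint imposed by the filler's deadline.

**Lemma 4.** $\displaystyle\sum_{X\in\{Z,A,B\}}\frac1{T_X}\int_0^\Lambda\Delta_X(L)\,dL\le O(\varepsilon).$

**Proof.** Cut the range of each class into cells of length $H$. Split the class into groups of weight $H$, one for each cell. Let $x_i$ be the right endpoint of the cell of $\tau_i$, and call $[-x_i,-x_i+H]$ the *slot* of its main job. Anchor $\tau_i$ so that this job is activated in $[-x_i+p,-x_i+2p)$. Apply Lemma 1(b).

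**[Step 1: the relevant jobs.]** For $X\in\{Z,A\}$, give the predecessor of each main job the same slot shifted by $-T_X$. The main slots cover $[-T-1,0]$. The predecessor slots cover $[-T-1-\gamma,-T-1]$ for $A$ and $[-T-3,-T-2]$ for $Z$. Thus distinct slots do not overlap.

Call a job *counted* if it has a slot and belongs to a good task. Since $\eta<p$, each counted job is activated within the first $2p$ time units of its slot.

No other job of a good task is active in $[-T-3,0]$. Later jobs are activated after time $0$. Since $D_i<T_i/2$, earlier jobs have deadlines before $-3T/2$ in classes $Z$ and $A$, and before $-T^2/8$ in class $B$.

**[Step 2: their remaining work.]** Number the slots chronologically. Let $R_m$ be the remaining work, at the end of slot $m$, of the counted jobs of the first $m$ slots, and let $R_0=0$. If all counted jobs of slot $m$ are finished at its end, then $R_m\le R_{m-1}$.

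Otherwise, one of them is pending in a long phase above $\lambda$ throughout the slot, except possibly in the first $2p$ time units. In this part of the slot, only jobs above $\lambda$ run. By (F2), at least $H-2p-\eta$ units of work go to gadget tasks and slow tasks there.

Let $\omega_m$ be the portion of this work that goes to slow or bad tasks, or that is done during $K$. By (F4) and Step 1, the rest goes to counted jobs of the first $m$ slots. Hence
$$R_m\le R_{m-1}+2p+\eta+\omega_m .$$

There are $O(1/H)$ slots. Each bad task has $O(1)$ jobs in $[-T-3,0]$. The set $K$ meets the slots in $O(1/c)$ intervals of total length $O(\varepsilon)$. By (F2), we obtain $\sum\omega_m\le v+O(\varepsilon)$.

Let $b_i$ be the remaining work of the main job of $\tau_i$ at time $0$. Summing over the slots and adding the bad tasks gives $\sum b_i\le v+O(\varepsilon)$.

**[Step 3: the lags.]** The main job of $\tau_i$ is released at a time in $[D_i-x_i-T_i,\,0)$. The lag of $\tau_i$ is zero at that release, so
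$$\mathrm{lag}_i(0)\le U_i(T_i+x_i-D_i)-(c-b_i)=U_i(x_i-D_i)+b_i .$$
Together with (1), this gives $\sum U_i(D_i-x_i)\le O(\varepsilon)$.

Within class $X$, we have $U_i=c/T_X+O(c\eta)$ and
$$\sum cD_i=\int_0^\Lambda(W_X-F_X),\qquad \sum cx_i=\int_0^\Lambda(W_X-G_X)+W_XH/2 .$$
Substituting these identities proves the lemma. ∎

To use the deadlines of the gadget itself, we remove its environment.

**Definition 4.** Fix anchors and a set $\mathcal J$ of jobs of good tasks, all with releases and deadlines in $[-\Lambda,\Lambda]$. The *reference schedule* of $\mathcal J$ runs only these jobs, on a processor of unit speed. It always executes the active unfinished job of highest priority under the given configuration. Work that remains at a deadline is dropped.

**Lemma 5.** *Every reference schedule drops $O(\varepsilon)$ units of work.*

**Proof.** Apply Lemma 1(a). Let $e_J(t)$ and $e'_J(t)$ be the work that job $J$ has received by time $t$ in the actual and reference schedules, respectively. Put
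$$\Phi(t)=\sum_{J\in\mathcal J}\big(e_J(t)-e'_J(t)\big)^+ .$$
Then $\Phi(-\Lambda)=0$, and $\Phi(\Lambda)$ is the dropped work.

Cut $[-\Lambda,\Lambda]$ at the endpoints of $K$, at all releases, phase changes, and deadlines of $\mathcal J$, and at all completions of $\mathcal J$ in either schedule. This gives $O(1/c)$ intervals.

Consider one such interval, of length $\ell$. The actual schedule executes at most one job $J\in\mathcal J$ in it, for at most $\ell+\eta$ units of work. If it executes none, $\Phi$ does not increase. If the interval lies in $K$, then $\Phi$ increases by at most $\ell+\eta$.

Suppose that $J$ is executed and the interval is outside $K$. The filler is pending, so $J$ has priority above $\lambda$. By (F4), $J$ is active. There are three cases.

- The job $J$ is already finished in the reference schedule. Then its term in $\Phi$ stays zero.
- The reference schedule executes $J$. Then its term increases by at most $\eta$.
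- The reference schedule executes a job $J'$ of higher priority. Then $J'$ is already finished in the actual schedule, so the term of $J'$ decreases by $\ell$.

In each case, $\Phi$ increases by at most $\eta$. Hence $\Phi(\Lambda)\le O(\varepsilon)+O(\eta/c)=O(\varepsilon)$. ∎

Together, Lemmas 4 and 5 determine the distribution of the values $D_i$.

**Lemma 6.** *For each class $X$, we have $\sup_L|F_X(L)-G_X(L)|=O(\sqrt\varepsilon)$.*

**Proof.** Anchor all tasks at $0$. Let $\mathcal J$ contain the main jobs of the good tasks, together with their predecessors in class $A$. The main jobs with $D_i\le L$ and the predecessors with $D_i\le L-T$ are active only within $[-L-\eta,p]$. By Lemma 5, for all $L\ge0$,
$$F_Z(L)+F_A(L)+F_B(L)+F_A(L-T)\le L+O(\varepsilon). \tag{2}$$

Define
$$E_1=\Delta_Z,\qquad E_2=E_1+\Delta_A,\qquad E_3(L)=E_2(L)+\Delta_B(L)+\Delta_A(L-T).$$
The $G$-terms in these functions add up to $\min\{L,1\}$, $\min\{L,1+\gamma\}$, and $\min\{L,T+1+\gamma\}$, respectively. By (2) and $F_X\le W_X$, each $E_j$ is at least $-O(\varepsilon)$ on $[0,\Lambda]$.

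Put $\zeta=1/(T+2)$, $\beta=4/T^2$, and $\alpha=1/T-\beta$. The functions $\Delta_A(L)$ and $\Delta_A(L-T)$ have the same integral over $[0,\Lambda]$. Lemma 4 can therefore be written as
$$\int_0^\Lambda\big[(\zeta-\alpha)E_1+(\alpha-\beta)E_2+\beta E_3\big]\,dL\le O(\varepsilon).$$
All three coefficients are positive, because
$$\zeta-\alpha=\frac4{T^2}-\frac2{T(T+2)}>0,\qquad \alpha-\beta=\frac1T-\frac8{T^2}>0 .$$
Hence $\int_0^\Lambda E_j^+=O(\varepsilon)$ for each $j$.

Each $E_j$ is a $1$-Lipschitz function minus a non-decreasing function. If $E_j(L)=x>0$, then $L\ge x$ and $E_j(L-y)\ge x-y$ for $0\le y\le x$. This gives $x^2/2=O(\varepsilon)$. Thus $|E_j|=O(\sqrt\varepsilon)$, which bounds $\Delta_Z$, $\Delta_A$, and $\Delta_B$ in turn. ∎

### 4.5 Two Incompatible Phasings

**Theorem 1.** *For every $k\ge1$, there is a synchronous periodic implicit-deadline task system with integer parameters and total utilization below $1$ that is not $k$-priority schedulable. In particular, $U^*_k<1$.*

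**Proof.** The parameters in Section 4.1 are rational, and scaling time does not affect schedulability. It therefore suffices to contradict the assumption made there.

Discard the bad tasks and all tasks whose $D_i$ lies outside the range of their class. By Lemma 6, the discarded weight is $o(1)$, and the remaining tasks follow the profiles $G_X$ up to $o(1)$. Only the remaining tasks appear below.

A set of jobs *fills* $[a,b]$ if its total work is at least $b-a-o(1)$ and its jobs are active only within $[a-p,b+p]$. By Lemma 5, any reference schedule that contains these jobs executes them during all but $o(1)$ of $[a,b]$.

**[Step 1: a priority threshold.]** The intervals $[w,5w]$ for $w=6^{-1},\ldots,6^{-20k}$ are disjoint. For one of these values $w$, the tasks of $A$ with a phase change in $[w,5w]$ weigh at most $\gamma/20$. Note that $w$ is a multiple of $\gamma$ and that $w\le1/6$.

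Every other task of $A$ has a single priority on $[w,5w]$. Among these tasks, let $A^+$ consist of those with the highest such priorities, up to weight $\gamma/20+O(c)$. Let $\theta$ be the lowest of these priorities in $A^+$. The rest form a set $A^-$ of weight at least $0.9\gamma-o(1)$, whose priorities on $[w,5w]$ are below $\theta$.

Put $I=[-2w-\gamma,\,-2w]$.

**[Step 2: class $B$ must be above $\theta$.]** Consider the reference schedule of all main jobs and of their predecessors in class $A$, with the following anchors.

| Tasks | Anchor |
|---|---|
| $A$ | $\gamma$ |
| $Z$ | $-1$ |
| $B$ with $D_i>T+1-3w$ | $0$ |
| the rest of $B$ | $-3w$ |

The jobs other than the main jobs of $A$ have total work $T+1-o(1)$, and they fill $[-T-1,0]$. The main jobs of $A$ therefore receive only $o(1)$ work before time $0$.

Throughout $I$, the main jobs of $A$ are active and their times to deadline lie in $[w,5w]$. Some main job of $A^+$ is unfinished throughout $I$. Hence every job executed in $I$ has priority at least $\theta$.

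After the first $p$ time units of $I$, the only active jobs of the filling set are the jobs of $B$ with anchor $0$. They are therefore executed for $\gamma-o(1)$ time units in $I$. Thus, for some $L\in\{T+1-3w,\ T+1-2w,\ T+1-w\}$, the set
$$B'=\{\tau_i\in B: L<D_i\le L+w\}$$
is executed for at least $\gamma/3-o(1)$ time units in $I$.

For $\tau_i\in B'$, let $Y_i\subseteq I$ be the set of times in $I$ at which its job is executed. These sets are disjoint and satisfy
$$|Y_i|\le c,\qquad \sum_{\tau_i\in B'}|Y_i|\ge\gamma/3-o(1). \tag{3}$$
On $Y_i$, the job of $\tau_i$ is active and has priority at least $\theta$.

**[Step 3: class $A$ must run in $I+w$.]** Consider two further reference schedules $\sigma_1$ and $\sigma_2$. Both contain only the main jobs of the following tasks.

| Tasks | Anchor in $\sigma_1$ | Anchor in $\sigma_2$ |
|---|---|---|
| $A$, and $B$ with $D_i\le L$ | $0$ | $0$ |
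| $B'$ | $w$ | $w$ |
| $Z$ with $D_i>w$ | $-\gamma$ | $-\gamma$ |
| $Z$ with $D_i\le w$ | $-\gamma$ | $0$ |

In $\sigma_1$, classes $Z$ and $A$ together fill $[-1-\gamma,0]$, and no job of $Z$ is active after $-\gamma+p$. Hence $A$ receives $\gamma-o(1)$ work after time $-\gamma$, and only $o(1)$ work before it.

The jobs in the last row of the table are not active before $-w-\gamma$ in either schedule. The two schedules therefore coincide up to that time. So in $\sigma_2$, too, class $A$ receives only $o(1)$ work before $-w-\gamma$.

In $\sigma_2$, the jobs in the last row fill $[-w,0]$, so $A$ receives only $o(1)$ work after $-w$. By Lemma 5, all but $o(1)$ of the work of $A$ is executed in $[-w-\gamma,-w]=I+w$. There, the times to deadline of $A$ lie in $[w,5w]$.

Consequently, $\sigma_2$ executes jobs of $A^-$, with priority **below** $\theta$, for at least $0.9\gamma-o(1)$ time units of $I+w$.

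**[Step 4: the contradiction.]** In $\sigma_2$, the jobs outside $B'$ fill $[-L,0]$, and no job of $B'$ is active before $-L$. Hence the tasks of $B'$ whose jobs finish by time $0$ weigh $o(1)$.

The anchors of $B'$ are exactly $w$ later than in Step 2. So for every other $\tau_i\in B'$, its job is active, unfinished, and of priority at least $\theta$ throughout $Y_i+w$. By (3), $\sigma_2$ executes jobs with priority **at least** $\theta$ for at least $\gamma/3-o(1)$ time units of $I+w$.

The interval $I+w$ has length $\gamma$. We obtain $(0.9+1/3)\gamma-o(1)\le\gamma$, which is false for $\varepsilon<\varepsilon_0(k,T)$. ∎

## 5 Utilization Bounds for Sporadic Task Models

We now show what a bounded number of priorities can guarantee. Both results hold for sporadic tasks, and hence for synchronous periodic tasks.

### 5.1 Dual Priority Scheduling

We use the standard time-demand argument [14]. Suppose that a set of sporadic tasks has priority over all other work, and that $\sum_i\lceil t/T_i\rceil C_i\le t$ for some $t\in(0,D]$. Then every busy period of this set has length at most $D$, whatever the order within the set.

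The following lemma is a form of the $k$-point test in [6]. Appendix A gives a short proof.

**Lemma 7.** *Let $C,D>0$. Let $\tau_1,\ldots,\tau_m$ have periods below $D$ and be indexed by non-decreasing $n_iT_i$, where $n_i=\lceil D/T_i\rceil-1$. Put $U_{m+1}=C/D$. If $C+\sum_{i\le m}\lceil t/T_i\rceil C_i>t$ for all $t\in(0,D]$, then*
$$1<\sum_{j=1}^{m+1}U_j\prod_{i<j}\Big(1+\frac{U_i}{n_i}\Big).$$

Now consider $n$ tasks with $T_1\le\cdots\le T_n$. Put $u_i=U_1+\cdots+U_i$, and suppose that $u_n\le3/4$. A task $\tau_i$ is *early* if $u_i\le0.65$. If some task is not early, let $\tau_a$ be the first such task. A task $\tau_i$ with $i\ge a$ is *middle* if $T_i\le2T_a$, and *late* otherwise. Note that $\sum_{i>a}U_i<0.1$.

We use four priority bands, listed from highest to lowest.

1. Early jobs whose time to deadline is at most $P_i=(u_i+0.1)T_i$, with smaller indices first.
2. Middle jobs whose time to deadline is at most $T_a$, with $\tau_a$ lowest.
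3. All other early and middle jobs, in any fixed order.
4. Late jobs, with smaller indices first.

Each job is promoted at most once, and the configuration is computable in $O(n\log n)$ time.

**Theorem 2.** *This configuration schedules every implicit-deadline sporadic task system with total utilization at most $3/4$. Hence $U_2^*\ge3/4$.*

**Proof.** Suppose that a job $J$ is the first to miss its deadline, at time $t$.

**Case 1: $J$ belongs to an early task $\tau_i$.** The promotions of a task are at least one period apart, so band 1 behaves as a rate-monotonic system. The following calculation is the known bound for shortened deadlines [13].

Let $\Delta=u_i+0.1\le3/4$ and $D=\Delta T_i$. Among $\tau_1,\ldots,\tau_i$, let those with periods below $D$ have total utilization $x$. The others have total execution time $C\le(u_i-x)T_i$. Lemma 7 gives
$$1<e^x-1+e^x(u_i-x)/\Delta ,$$
which is equivalent to $2\Delta(1-e^{-x})-x>0.1$. However,
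$$2\Delta(1-e^{-x})-x\le\tfrac32(1-e^{-x})-x\le\tfrac12-\ln\tfrac32<0.1 .$$

**Case 2: $J$ belongs to a late task $\tau_i$.** The tasks $\tau_1,\ldots,\tau_i$ have priority over all others. Apply Lemma 7 with $D=T_i$, collecting in $C$ those among them that have period $T_i$.

We have $n_j\ge2$ for the tasks $\tau_1,\ldots,\tau_a$, and the other tasks have total utilization below $0.1$. Each product in Lemma 7 is therefore at most $e^{s/2+1/20}$, where $s$ is the total utilization of the tasks in that product. This gives the contradiction
$$1<e^{1/20}\int_0^{3/4}e^{s/2}\,ds=2e^{1/20}(e^{3/8}-1)<0.96 .$$

**Case 3: $J$ belongs to a middle task.** Let $t-L$ be the start of the busy period of the early and middle tasks that contains the release of $J$. Then $L\ge T_a$. Throughout $[t-L,t)$, the processor executes early and middle jobs released in this interval. Throughout $[t-T_a,t)$, the job $J$ is pending in band 2, so band 3 does not run.

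If an early or middle task $\tau_i$ has a job released before $t$ with deadline $t+d_i>t$, let $x_iT_i$ be the work that this job receives before $t$. Otherwise, let $x_i=d_i=0$. Since $x_i\le U_i$, the work of $\tau_i$ in $[t-L,t)$ is at most $U_iL+x_id_i$. Summing over these tasks gives
$$\sum_ix_id_i\ge L/4\ge T_a/4. \tag{4}$$

*Middle tasks.* We have $x_a=0$, because a job of $\tau_a$ with deadline after $t$ is released after $t-T_a$ and has lower priority than $J$. Any other middle job with $x_i>0$ was promoted before $t$ or released before $t-T_a$. In both cases $d_i\le T_a$. The middle tasks thus contribute at most $0.1\,T_a$ to (4).

*Early tasks.* In the sums below, all indices are smaller than $a$. An early job with $x_i>0$ was released after $t-T_a$, so it ran only after its promotion. If it first ran at time $t-s_i$, then $d_i\le P_i-s_i$.

Moreover, $s_i$ is at least the sum of $x_jT_j$ over those of these jobs that started no earlier. Each pair $i<j$ therefore contributes at least $x_ix_j\min\{T_i,T_j\}=x_ix_jT_i$ to $\sum x_is_i$. Hence
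$$\sum_i x_id_i\le\sum_iT_iy_i,\qquad\text{where } y_i=x_i\Big(u_i+0.1-\sum_{j\ge i}x_j\Big).$$

Fix $m$ and put $x=\sum_{i\ge m}x_i$. Since $u_i+\sum_{j>i}x_j\le0.65$, reordering the double sum gives
$$\sum_{i\ge m}y_i=\sum_{i\ge m}x_i\Big(u_i+0.1-\sum_{j=m}^{i}x_j\Big)\le x\Big(\frac34-x\Big)\le\frac9{64}.$$
With $T_0=0$, summation by parts yields
$$\sum_iT_iy_i=\sum_m(T_m-T_{m-1})\sum_{i\ge m}y_i\le\frac9{64}T_a .$$
Since $0.1+9/64<1/4$, this contradicts (4). ∎

### 5.2 More Priorities

**Theorem 3.** *Let $0<\mu\le1/3$ and $(1+\mu^2)^{-k}\le\mu^2$. Every implicit-deadline sporadic task system with total utilization $U\le1/(1+3\mu)$ is $k$-priority schedulable, using only promotions. Hence $U_k^*\ge1-O(\sqrt{(\log k)/k})$.*

**Proof.** Put $\delta=\mu^2$. The *key* of a job of $\tau_i$ with time to deadline $d$ is the smallest number $T_i(1+\delta)^{-j}\ge d$ with $j\in\{0,\ldots,k-1\}$. Smaller keys have higher priority, and ties are broken by task index. If $d\ge\delta T_i$, the key lies in $[d,(1+\delta)d]$.

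We show that every job of $\tau_i$ finishes at least $\delta T_i$ before its deadline. Suppose that this first fails at time $0$, for a job $J$ of $\tau_i$. If a job with deadline $f$ runs at a time $t<0$ while a job with deadline $f'$ is pending, then
$$f-t\le(1+\delta)(f'-t). \tag{5}$$

Let $L(\theta)$ be the largest $L$ such that jobs with deadlines at most $\theta$ run throughout $[-L,0)$. Applying (5) to $J$ gives $L(2\delta T_i)\ge(1-\delta)T_i$. Hence $\mu L(\theta)\ge\theta$ holds at $\theta=2\delta T_i$.

The function $L$ is bounded. By repeatedly multiplying the argument by $1+2\mu$, we find $\theta'>0$ and $\theta=(1+2\mu)\theta'$ such that $L'=L(\theta')$ and $L=L(\theta)$ satisfy
$$\theta'\le\mu L',\qquad \mu L<\theta .$$
In particular, $L<(1+2\mu)L'$.

Consider a job with deadline $f'$ that is released before $-L$ and is unfinished at $-L$. Just before $-L$, a job with deadline after $\theta$ runs. By (5) and $\mu\le1/3$,
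$$f'\ge\frac{\theta-\delta L}{1+\delta}>\theta\,\frac{1-\mu}{1+\mu^2}\ge\theta' .$$
Such a job does not run in $[-L',0)$. All jobs that run there thus have both their release and their deadline in $[-L,\theta']$. This gives the contradiction
$$L'\le U(L+\theta')<U(1+3\mu)L'\le L' .$$

For large $k$, the choice $\mu^2=2(\ln k)/k$ satisfies the assumptions and gives the last claim. ∎

## 6 Conclusion and Extensions

No constant number of priorities per task makes scheduling with fixed phase change points optimal. Nevertheless, one promotion raises the utilization bound from $\ln2$ to at least $3/4$, and further promotions bring it arbitrarily close to $1$.

The exact value of $U_2^*\in[3/4,1)$ remains open, as does the rate at which $1-U_k^*$ decreases. The systems in Theorem 1 are very large, so the gap that they certify is tiny. Theorem 1 also assumes that ties between tasks are resolved in a fixed order. It does not cover shared priority levels with dynamic tie-breaking, such as first-in first-out.

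## Appendix A: Proofs

**Proof of Lemma 7.** Put $t_i=n_iT_i$ for $i\le m$, and $t_{m+1}=D$. Let
$$V=\sum_{j\le m+1}U_jt_j=C+\sum_{i\le m}n_iC_i .$$
We have $\lceil t_j/T_i\rceil\le n_i$ for $i\ge j$, and $\lceil t_j/T_i\rceil\le n_i+1$ for $i<j$. Since $C_i=U_it_i/n_i$, the assumption at $t=t_j$ gives
$$t_j<V+\sum_{i<j}\frac{U_i}{n_i}\,t_i .$$
By induction on $j$, we obtain $t_j<V\prod_{i<j}(1+U_i/n_i)$. Multiplying by $U_j$, summing over $j$, and dividing by $V$ proves the lemma. ∎
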